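\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\sign}{sign}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Thm}[thm]{Theorem}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{Cor}[thm]{Corollary}

\title{SLE and the free field: Path-by-path uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dub\'edat proved that chordal $\SLE_\kappa$ is the only adapted solution of an equation driven by the free field. We study this equation without adaptedness, for all $\kappa>0$. We construct a set of fields of full measure such that, starting from any field in the set, $\SLE_\kappa$ is the only Loewner chain that maps the field back into the set at a dense set of times. In particular, pathwise uniqueness holds with no filtration or independence assumption, provided the mapped fields have absolutely continuous laws. We also show that the boundary condition alone does not give uniqueness: for almost every field, the simple curves that satisfy it at all times are dense.
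\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Schramm-Loewner Evolutions and the massless free field describe, respectively, the interfaces and the height functions of critical planar models. They can be coupled so that the curve is a level line ($\kappa=4$), a flow line ($\kappa<4$) or a counterflow line ($\kappa>4$) of the field. Dub\'edat (\cite{Dub}) expressed this coupling as an equation. The datum is a field $\phi$ in the upper half-plane $\H$, the unknown is a Loewner chain $(K_t)$, and the requirement is:
\begin{equation}\label{eq}
\phi_{|\H\setminus K_t}\textrm{ has boundary values }h_t\qquad\forall t\geq 0,
\end{equation}
where $h_t$ is an explicit harmonic function depending on the chain. His main theorem (\cite{Dub}, Theorem 7.7) says that for all $\kappa>0$ there is an adapted solution, which is pathwise unique, is a function of the field, and is distributed as chordal $\SLE_\kappa$.

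The case $\kappa=4$ is also due to Schramm and Sheffield (\cite{SS}). Miller and Sheffield extended the theorem to piecewise constant boundary data (\cite{IG1}) and to interior starting points (\cite{IG4}). For $\kappa=4$, more general boundary data are treated in \cite{PW,LW}, and it is enough to impose the condition on the complete curve (\cite{WP}). All these uniqueness statements assume that, {\em conditionally on the chain}, the field in its complement is a free field. They do not apply to a chain chosen after looking at the whole field.

Yet \eqref{eq} makes sense for a single field and a single chain (\cite{Dub}, Section 7.1). For ordinary SDEs, uniqueness among all solutions for a fixed sample of the noise is called {\em path-by-path} uniqueness. It was established by Davie for bounded drifts (\cite{Davie}), and it is strictly stronger than pathwise uniqueness (\cite{ShW}). This article addresses the corresponding question for $\SLE$ and the free field.

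Let $\mu$ be the law of the field, and let $\theta^K_t\phi$ be the field in $\H\setminus K_t$ mapped back to $\H$. The first main result (Theorem \ref{Tuniq}) gives, for every $\kappa>0$, a set $\Omega$ with $\mu(\Omega)=1$ such that for {\em every} $\phi\in\Omega$ and {\em every} Loewner chain $K$ with continuous driving function:
$$\theta^K_t\phi\in\Omega\textrm{ for a dense set of times }t\quad\Longleftrightarrow\quad K\textrm{ is the }\SLE_\kappa\textrm{ of }\phi.$$
The set $\Omega$ does not depend on the chain. Hence a random chain, coupled with the field in any way, is the $\SLE$ of the field as soon as the marginal law of each $\theta_t^K\phi$ is absolutely continuous w.r.t.\ $\mu$ (Corollary \ref{Ccoupl}). This contains Dub\'edat's pathwise uniqueness.

The main difficulty is that the curves of a free field are known to be conformally covariant only outside a null set which depends on the conformal map, while here the map depends on the field. Covariance under all maps simultaneously was proved for the Liouville measure by Sheffield and Wang (\cite{SW}) and for the Liouville metric by Devlin (\cite{Dev}), from estimates on regularizations. We use instead a Gaussian measure on conformal maps whose null sets are preserved by composition. It is a holomorphic analogue of the Malliavin-Shavgulidze measures on diffeomorphisms (\cite{Shav,MM}), and it replaces Haar measure in a Fubini argument in the spirit of \cite{Mackey}. We then confine the chain by dual curves. This last idea is Dub\'edat's, and we rely on the duality theorems of \cite{Dub,IG1,IG4}.

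One would like to dispense with $\Omega$ and assume only \eqref{eq}. The second main result (Theorem \ref{Tdense}) is that this is impossible: for every $\kappa>0$ and almost every field, the simple curves that solve \eqref{eq} at all times are dense among simple curves. They are obtained by infinitely many small corrections at widely separated scales, as in Nash's construction of $C^1$ isometric embeddings (\cite{Nash}).

Section 1 contains two lemmas on conformal maps. In Section 2 we define the equation and state the results we quote. Random conformal maps are introduced in Section 3, and uniqueness is proved in Section 4. The anticipating solutions are built in Section 5, which does not use Sections 3 and 4. Section 6 draws some consequences.

\section{Loewner chains}

An {\em outer domain} is a simply connected domain $O\subset\H$ with $\H\setminus O$ bounded. We denote by $g_O:O\to\H$ the conformal equivalence with $g_O(z)=z+o(1)$ at infinity. For such maps, their inverses and their translates, the argument of the derivative is the branch that vanishes at infinity.

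A {\em chain} $K$ is the solution of the Loewner equation $\partial_tg_t=2/(g_t-W_t)$, $g_0(z)=z$, for a continuous function $W$ with $W_0=0$. The hulls $K_t$ are relatively closed in $\H$. We write $D_t=\H\setminus K_t$ and $f_t=g_t-W_t$. A chain need not be generated by a curve. See \cite{Law} for background.

\begin{Lem}\label{Ltip}
Let $K$ be a chain, $\mc T$ a dense subset of $[0,t]$, and $\Gamma\subset\H$ a compact path that starts in $D_t$ and meets $K_t$. For any $\eps>0$ there are $s\in\mc T$ and $r<\eps$ such that $\Gamma\subset D_s$, and the crosscut $f_s^{-1}(\H\cap r\partial\D)$ meets $\Gamma$ and has diameter less than $\eps$.
\end{Lem}
\begin{proof}
Let $u\in(0,t]$ be the first time at which $K_u$ meets $\Gamma$. For $s<u$, the set $f_s(K_u\setminus K_s)$ lies in a disk of radius $d_s$ around $0$, where $d_s\to0$ as $s\nearrow u$ by continuity of $W$. The path $f_s(\Gamma)$ joins this disk to a point whose imaginary part is bounded below. So for $s$ close to $u$ it crosses every semicircle of radius $r\in(d_s,\sqrt{d_s})$.

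The sets $f_s^{-1}(\D\cap\H)$ are uniformly bounded. By the length-area inequality, one of these semicircles has an image of length $O(|\log d_s|^{-1/2})$.
\end{proof}

The next lemma says that the winding of a boundary arc, measured from infinity, is the same in two nested domains.

\begin{Lem}\label{Larg}
Let $O'\subset O$ be outer domains and $\Phi=g_O\circ g_{O'}^{-1}$. If $\Im\Phi$ tends to $0$ on an open interval $I\subset\R$, then so does $\arg\Phi'$.
\end{Lem}
\begin{proof}
By reflection, $\Phi$ extends across $I$, with $\Phi'>0$ on $I$. The ratio $(\Phi(w)-\Phi(w'))/(w-w')$ is continuous and nonzero on the simply connected set $(\H\cup I)^2$. Let $A(w,w')$ be the branch of its argument that tends to $0$ as $w\to\infty$, so that $A(w,w)=\arg\Phi'(w)$. For $x\in I$ and $w\in\H$,
$$A(w,x)=\arg(\Phi(w)-\Phi(x))-\arg(w-x),$$
with both arguments in $(0,\pi)$. Hence $|A(x,x)|\leq\pi$. Since $A(x,x)$ is a multiple of $2\pi$, it is $0$.
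\end{proof}

\section{The free field and dual curves}

\subsection{Definitions}

Fix $\kappa>0$ and set
$$\lambda=\frac\pi{\sqrt\kappa},\qquad\chi=\frac2{\sqrt\kappa}-\frac{\sqrt\kappa}2,\qquad\hat\kappa=\frac{16}\kappa,\qquad h_0(z)=\lambda-\frac{2\lambda}\pi\arg z.$$
Green kernels are normalized by $G_D(z,w)\sim-\log|z-w|$. Let $\phi^0$ be the centered Gaussian field with covariance $G_\H$, and let $\mu$ be the law of $\phi=\phi^0+h_0$ on $C_0^\infty(\H)'$. Up to sign, this is the field of \cite{Dub} multiplied by $\sqrt{2\pi}$.

For a conformal map $\psi$ with a given branch of $\arg\psi'$, put $\psi^*\phi=\phi\circ\psi-\chi\arg\psi'$. For a chain $K$, put
$$h_t=f_t^*h_0,\qquad\theta_t^K\phi=(f_t^{-1})^*\phi.$$
These are defined for all distributions and all chains.

Let $D$ be simply connected, $o\in D$ and $U_y=\{G_D(o,\cdot)>y\}$. Write $\omega_U(z)$ for the harmonic measure of $U$ seen from $z$. If $\rho\in C^\infty_0((0,G_D(o,z)))$, then $\int\rho(y)\omega_{U_y}(z)dy$ is a test function in $D$. Thus for any distribution $\phi$ in $D$, the harmonic extension $y\mapsto\langle\phi,\omega_{U_y}(z)\rangle$ is a distribution in $y$.

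\begin{Def}\label{Dbv}
Let $h$ be harmonic in $D$. We say that $\phi$ has boundary values $h$ if, for all $o,z\in D$, this distribution is a continuous function for small $y>0$ and converges to $h(z)$ as $y\searrow0$, locally uniformly in $z$.
\end{Def}

This gives the meaning of \eqref{eq}. It is the pathwise criterion of \cite{Dub}, Section 7.1, imposed along every sequence of equipotentials seen from any bulk point.

We denote by $K^\phi$ the strong solution of \cite{Dub}, Theorem 7.7. Under $\mu$ it is an $\SLE_\kappa$, and $\theta^{K^\phi}_t\phi$ has law $\mu$ for each $t$. Almost surely it is generated by a continuous trace $\gamma^\phi$ with the following properties (\cite{RS,LSW}). If $\kappa\leq4$, the trace is simple, stays in $\H$ after time $0$ and tends to infinity. If $4<\kappa<8$, components of $\H\setminus\gamma^\phi$ are swallowed in every time interval. If $\kappa\geq8$, the trace covers a new open set in every time interval.

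\subsection{Duality}

The three propositions of this section are known. Curves are taken up to reparameterization.

\begin{Prop}[\cite{Dub}, Section 7.3; \cite{IG1}, Theorems 1.2 and 1.4]\label{Pdual1}
Let $\kappa\leq4$. There are two curves $\beta^\pm_\infty$ from $\infty$ to $0$, measurable functions of $\phi$, which a.s.\ lie in $\H$ except for their endpoints, and whose ranges intersect in $\H$ exactly along $\gamma^\phi$.
\end{Prop}

For $\kappa<4$ these are the counterflow lines of $\phi\pm\pi\chi/2$ from $\infty$. They are $\SLE_{\hat\kappa}$ processes with weights $\hat\kappa/2-2$ and $\hat\kappa-4$ on the two sides of the seed, and $\gamma^\phi$ is the left boundary of one and the right boundary of the other. For $\kappa=4$ both are the level line started from $\infty$, which is the reverse of $\gamma^\phi$.

For $\kappa>4$, $\gamma^\phi$ is a counterflow line of $-\phi$ in the terminology of \cite{IG1,IG4}. For $z\in\H$, let $\beta_z^-$ and $\beta_z^+$ be the flow lines of $-\phi$ from $z$ whose angles are those of the left and right boundaries of $\gamma^\phi$, stopped when they hit $\R$. They are measurable functions of $\phi$ (\cite{IG4}, Theorems 1.1 and 1.2).

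Along a flow line, the conditional mean of the field has flow line boundary values. The curve specifies these values up to a constant in $2\pi\chi\mathbb Z$. The constant does not change as the curve grows, and it is determined by the field near $z$ (see the discussion following Theorem 1.1 in \cite{IG4}). {\em We regard the boundary values as part of the data of a flow line.} They transform under conformal maps in the same way as fields.

If $\beta$ is a flow line stopped on $\R$ and $O$ is the unbounded component of $\H\setminus\beta$, the boundary values on the part of the right side of $\beta$ that borders $O$ are those of
$$c_R(\beta)-\chi\arg g_O'$$
for a constant $c_R(\beta)$. The constant $c_L(\beta)$ is defined likewise on the left side.

Let $\tau_z$ be the time at which $K^\phi$ swallows $z$. If $\kappa<8$, let $B_z$ be the closure of the component of $\H\setminus\gamma^\phi$ containing $z$. If $\kappa\geq8$, let $B_z=\{z\}$. In both cases $\gamma^\phi(\tau_z)\in B_z$.

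\begin{Prop}[\cite{IG4}, Theorems 1.7 and 1.13, Section 4.1]\label{Pdual2}
Let $\kappa>4$ and $z\in\H$. Almost surely:
\begin{enumerate}
\item If $c_R(\beta^-_z)=-\lambda$, then $\beta^-_z$ does not end on $(0,\infty)$. If $c_L(\beta_z^+)=\lambda$, then $\beta^+_z$ does not end on $(-\infty,0)$.
\item If $B_z\subset\H$, then $\beta^-_z$ consists of a path in $B_z$ from $z$ to $\gamma^\phi(\tau_z)$, followed by the left boundary of $K^\phi_{\tau_z}$ down to $\R$. The second part has $\H\setminus K^\phi_{\tau_z}$ on its right, and its boundary values on that side are those of $h_{\tau_z}$, namely $-\lambda-\chi\arg g'_{\tau_z}$. The same holds for $\beta_z^+$, with left and right exchanged and $\lambda$ in place of $-\lambda$.
\end{enumerate}
\end{Prop}

We indicate how these statements are read from \cite{IG4}. In our notation, the height difference when a flow line hits the boundary lies in the open interval $(-\pi|\chi|,2\lambda)$. The landings excluded in 1 have height difference $2\lambda$, which corresponds to the critical non-hitting weight $\hat\kappa/2-2$. For 2, the curves $\beta_z^\pm$ are the two boundaries of the counterflow line aimed at $z$, which agrees with $\gamma^\phi$ until $\tau_z$ and stays in $B_z$ afterwards.

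\subsection{Locality}

A {\em chart} at $z\in\H$ is a univalent map $\psi:\D\to\H$ with $\psi(0)=z$, together with a branch of $\arg\psi'$. A chart at $\infty$ is the restriction to $\D\cap\H$ of a map $\psi=-1/\tilde\psi$, where $\tilde\psi$ is univalent in $\D$ with real Taylor coefficients, $\tilde\psi(0)=0$ and $\tilde\psi'(0)>0$. In that case $\arg\psi'=\arg\tilde\psi'-2\arg\tilde\psi$, with $\arg\tilde\psi'(0)=0$ and $\arg\tilde\psi\in(0,\pi)$. Below, $z=\infty$ if $\kappa\leq4$, and $z\in\H$ if $\kappa>4$.

\begin{Prop}\label{Ploc}
For $r\in(0,1)$ there are measurable maps $F_r^\pm$ such that, for each fixed $z$ and each fixed chart $\psi$ at $z$, almost surely
\begin{equation}\label{loc}
\beta_z^\pm(\phi)\textrm{ stopped on }\psi(r\partial\D)\ =\ \psi\big(F^\pm_r(\psi^*\phi)\big).
\end{equation}
\end{Prop}

This is the usual locality and conformal covariance of these curves. For $r<r'<1$, the stopped curve is a function of the field in $\psi(r'\D)$. The restrictions of $\psi^*\phi$ to $r'\D$ have equivalent laws for different charts (\cite{IG1}, Proposition 3.4), and the functions agree by uniqueness of the couplings (\cite{IG1}, Theorem 1.2; \cite{IG4}, Theorems 1.1 and 1.2; see also the end of Section 7 in \cite{Dub}).

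We take $\beta^\pm_z(\phi)$ jointly measurable in $(z,\phi)$. Such a version is obtained by applying \eqref{loc} to M\"obius charts onto large hyperbolic disks centered at $z$.

\section{Random conformal maps}

The null set in \eqref{loc} depends on the chart. We now deal with this by choosing the chart at random.

\subsection{Absolute continuity}

Let $(\xi_n)_{n\geq0}$ be independent standard Gaussian vectors in $\R^2\simeq\C$, and set
$$X(w)=\sum_{n\geq0}\frac{\xi_n}{(n+1)^2}w^n,\qquad\psi_{z,X}(w)=z+\int_0^we^{X(\zeta)}d\zeta.$$
Let $\nu$ be the law of $X$, and $\nu_\R$ its law when the $\xi_n$ are real standard Gaussians. Almost surely $X$ is continuous on $\overline\D$ and $X'$ is in the Hardy space $H^2$. For the uniform norm, the support of $\nu$ is the whole disk algebra, and that of $\nu_\R$ is the subspace of functions with real coefficients. We always take $\arg\psi_{z,X}'=\Im X$.

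Let $\Phi$ be univalent in a simply connected domain $\Sigma\ni z$, and let $L$ be a branch of $\log\Phi'$. On the event $\mc A=\{\psi_{z,X}(\overline\D)\subset\Sigma\}$, the chain rule gives
$$\Phi\circ\psi_{z,X}=\psi_{\Phi(z),Y},\qquad Y=X+L\circ\psi_{z,X}.$$

\begin{Prop}\label{Pqi}
If $\nu(\mc N)=0$, then $\nu(\mc A\cap\{Y\in\mc N\})=0$. The same holds for $\nu_\R$ if $z$ is real and $L$ has real Taylor coefficients at $z$.
\end{Prop}
\begin{proof}
Write $\psi=\psi_{z,X}$ and, near $0$, $L\circ\psi=\sum b_n(n+1)^{-2}w^n$. The map $X\mapsto Y$ is then $\xi_n\mapsto\xi_n+b_n$. The coefficients of $\psi$ of order at most $n$ involve only $\xi_0,\dots,\xi_{n-1}$. Hence $b_n$ is a function of $\xi_0,\dots,\xi_{n-1}$, that is, the shift is predictable.

On $\mc A$, the functions $L'\circ\psi$, $L''\circ\psi$ and $\psi'$ are bounded. Therefore
$$(L\circ\psi)''=(L''\circ\psi)(\psi')^2+(L'\circ\psi)\psi'X'\in H^2,$$
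which means that $\sum|b_n|^2<\infty$.

Put $b_n^M=b_n$ if $\sum_{k\leq n}|b_k|^2\leq M$, and $b^M_n=0$ otherwise. This sequence is predictable and $\sum|b_n^M|^2\leq M$. The variable
$$\exp\Big(-\sum b_n^M\cdot\xi_n-\frac12\sum|b_n^M|^2\Big)$$
is positive and is the limit of an $L^2$-bounded martingale of mean $1$. Under the measure with this density, $(\xi_n+b_n^M)$ is a standard Gaussian sequence. So the law of $\xi+b^M$ is equivalent to that of $\xi$. On $\mc A$ we have $b=b^M$ for some integer $M$, and the result follows.
\end{proof}

\subsection{Simultaneous covariance}

\begin{Def}
A distribution $\phi$ is regular at $z\in\H$ if \eqref{loc} holds with $\psi=\psi_{z,X}$, for all rational $r$ and for $\nu$-a.e.\ $X$ such that $\psi$ is a chart. Regularity at $\infty$ is defined in the same way, with $\psi=-1/\psi_{0,X}$ and $\nu_\R$.
\end{Def}

By Proposition \ref{Ploc} and Fubini's theorem, $\mu$-a.e.\ $\phi$ is regular at any given $z$. The following statement has no exceptional set.

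\begin{Prop}\label{Pcov}
Let $K$ be a chain and $z\in D_t\cup\{\infty\}$. Assume that $\phi$ is regular at $z$, and that $\tilde\phi=\theta^K_t\phi$ is regular at $\tilde z=f_t(z)$. Then $\beta^\pm_z(\phi)$ and $f_t^{-1}(\beta^\pm_{\tilde z}(\tilde\phi))$ agree until they leave any given compact subset of $D_t\cup\{z\}$. For $\kappa>4$ this includes their boundary values.
\end{Prop}
\begin{proof}
Suppose $z\in D_t$, and take $\Phi=f_t^{-1}$, $\Sigma=\H$. Let $C\subset\Sigma$ be compact, and let $\psi_0:(\D,0)\to(\Sigma,\tilde z)$ be a Riemann map. For $R<1$, the map $\psi=\psi_{\tilde z,X}$ is arbitrarily close to $\psi_0(R\,\cdot)$ in $C^1(\overline\D)$ with positive probability. So with positive probability $\psi$ is univalent, $\psi(\overline\D)\subset\Sigma$, and $C\subset\psi(r\D)$ for some rational $r<1$.

For almost every such $X$, \eqref{loc} holds for $\tilde\phi$ and the chart $\psi$. By Proposition \ref{Pqi}, for almost every such $X$ it also holds for $\phi$ and the chart $\Phi\circ\psi$. Choose one $X$ with both properties. Since $(\Phi\circ\psi)^*\phi=\psi^*\tilde\phi$, the two stopped curves are images of the same curve $F_r^\pm(\psi^*\tilde\phi)$. Hence they correspond under $\Phi$.

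For $z=\infty$, take $\Phi(w)=-1/f_t^{-1}(-1/w)$. By reflection it is univalent in $\Sigma=(\C\setminus\R)\cup I$ for a small interval $I\ni0$. It has real coefficients at $0$, with $\Phi(0)=0$ and $\Phi'(0)=1$. The same argument applies with $\nu_\R$.
\end{proof}

\section{Path-by-path uniqueness}

\begin{Thm}\label{Tuniq}
Let $\kappa>0$. There is a Borel set $\Omega\subset C_0^\infty(\H)'$ with $\mu(\Omega)=1$ such that for every $\phi\in\Omega$:
\begin{enumerate}
\item $\theta_t^{K^\phi}\phi\in\Omega$ for Lebesgue-a.e.\ $t$.
\item If $K$ is any chain such that $\{t:\theta^K_t\phi\in\Omega\}$ is dense in $[0,T]$, then $K_t=K^\phi_t$ for all $t\leq T$.
\end{enumerate}
\end{Thm}

Say that $z$ is {\em good} for $\phi$ if $\phi$ is regular at $z$ and the conclusions of Proposition \ref{Pdual1} or \ref{Pdual2} hold. By Fubini's theorem there is a Borel set $\Omega_0$ of full measure on which $\gamma^\phi$ has the properties listed in Section 2.1, and on which $\infty$ is good (if $\kappa\leq4$) or Lebesgue-a.e.\ $z$ is good (if $\kappa>4$).

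It is enough to prove 2 for $\Omega_0$. Indeed, define
$$\Omega_{n+1}=\{\phi\in\Omega_n:\theta_t^{K^\phi}\phi\in\Omega_n\textrm{ for a.e.\ }t\}.$$
These sets have full measure, because $\theta_t^{K^\phi}\phi$ has law $\mu$. Their intersection $\Omega$ satisfies 1, and 2 passes to subsets.

For the rest of the section, fix $\phi\in\Omega_0$, a chain $K$, and a countable dense set $\mc T\subset[0,T]$ such that $\theta_s^K\phi\in\Omega_0$ for $s\in\mc T$. Fix also $t\in(0,T]$. The argument is deterministic.

\medskip
{\bf Case $\kappa\leq4$}

Let $x\in\H\cap\partial K_t$ and $\eps>0$. Let $\Gamma$ be a segment of length less than $\eps$ from a point of $D_t$ to $x$, and take $s\in\mc T$ and $r$ from Lemma \ref{Ltip}. Each curve $\beta^\pm_\infty(\theta^K_s\phi)$ runs in $\H$ from $\infty$ to $0$, so it meets the semicircle of radius $r$. By Proposition \ref{Pcov}, each curve $\beta^\pm_\infty(\phi)$ meets the corresponding crosscut of $D_s$, and so comes within $2\eps$ of $x$.

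As $\eps$ is arbitrary, $x$ lies on both curves, and $x\in\gamma^\phi$ by Proposition \ref{Pdual1}. The two components of $\H\setminus\gamma^\phi$ are thus disjoint from $\partial K_t$. They are unbounded, so they are disjoint from $K_t$. Hence $K_t\subset\gamma^\phi$. A hull contained in this simple curve is an initial arc, and comparing capacities gives $K_t=K_t^\phi$.

\medskip
{\bf Case $\kappa>4$}

Call $z$ {\em generic} if it is good for $\phi$, and $f_s(z)$ is good for $\theta_s^K\phi$ for every $s\in\mc T$ with $z\in D_s$. Almost every $z$ is generic. The dual curves from a generic point act as a barrier for $K$.

\begin{Lem}\label{Lbarrier}
If $z$ is generic and $B_z\subset D_t$, then $K_t\subset K^\phi_{\tau_z}$.
\end{Lem}
\begin{proof}
Let $O=\H\setminus K^\phi_{\tau_z}$, and let $\Psi:\H\to O$ be the inverse of the centered Loewner map of $K^\phi$ at time $\tau_z$. It is continuous on $\overline\H$, and $\Psi(0)\in B_z\subset D_t$. Choose $R>0$ such that $\Psi$ maps the closed half-disk of radius $R$ into $D_t$, and set
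$$V=\Psi\big((R\D\cap\H)\cup i(0,\infty)\big).$$

Suppose that $K_t$ meets $O$, and let $t_0=\sup\{s:O\subset D_s\}$. The domains $D_s$ are continuous in the Carath\'eodory sense, so $O\subset D_{t_0}$ and $t_0<t$. By compactness there is $t_1\in(t_0,t]$ with $V\subset D_{t_1}$. Let $\Gamma$ be a path in $O$ from a point of $V$ to a point of $K_{t_1}$.

Apply Lemma \ref{Ltip} at time $t_1$, with $\eps$ smaller than $\Im f_t(z)$ and than the distance from $\Gamma$ to $\partial O$. We get $s\in\mc T\cap[0,t_1]$ and $r<|f_s(z)|$ such that the crosscut $C=f_s^{-1}(\H\cap r\partial\D)$ meets $\Gamma$. The set $C\cup\Gamma\cup V$ is a path connected unbounded subset of $O\cap D_s$.

Let $\beta^\pm$ be the curves $\beta_z^\pm(\phi)$ stopped on $\partial D_s$. They avoid $O$, by Proposition \ref{Pdual2}.2. By Proposition \ref{Pcov}, $\tilde\beta^\pm=f_s(\beta^\pm)$ are the dual curves of $\theta^K_s\phi$ from $f_s(z)$. They start from the same point outside the semicircle of radius $r$, and they avoid both this semicircle and a path joining it to infinity. Hence they end on the same side of $0$. Say that both end on $(0,\infty)$; the other case is symmetric.

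We now compute $c_R(\tilde\beta^-)$. Let $\tilde O$ be the unbounded component of $D_s\setminus\beta^-$, and $O'$ the component of $O\cap D_s$ containing $V$. These are outer domains, and $O'\subset O\cap\tilde O$. Consider the arc $J=\Psi((-R,0))$. Since $B_z\cup J\subset D_s$, Proposition \ref{Pdual2}.2 shows that $J$ is traced by $\beta^-$. Seen from $V$, it is on the right side of $\beta^-$, and it is a boundary arc of each of $O$, $\tilde O$, $O'$.

By Lemma \ref{Larg}, applied to $O'\subset O$ and to $O'\subset\tilde O$, the difference $\arg g_O'-\arg g_{\tilde O}'$ tends to $0$ along $J$. The boundary values of $\beta^-$ there are $-\lambda-\chi\arg g'_O$, so they are also $-\lambda-\chi\arg g'_{\tilde O}$. After mapping by $f_s$, this says that $c_R(\tilde\beta^-)=-\lambda$. But $\tilde\beta^-$ ends on $(0,\infty)$ and $f_s(z)$ is good for $\theta_s^K\phi$. This contradicts Proposition \ref{Pdual2}.1.
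\end{proof}

Let $z$ be generic, with $B_z\subset\H$ and $\tau_z<t$. Then $K_t$ has larger capacity than $K^\phi_{\tau_z}$, so $K_t$ meets $B_z$ by the lemma.

If $u<t$ and $\gamma^\phi(u)\in\H$, every neighbourhood of $\gamma^\phi(u)$ contains such a set $B_z$. For $\kappa\geq8$, this is because the trace covers an open set during $(u,u+\eps)$. For $\kappa<8$, infinitely many components are swallowed during $(u,u+\eps)$, and each has a point of $\gamma^\phi([u,u+\eps])$ on its boundary. Their diameters tend to $0$, as do those of the complementary components of any locally connected continuum in the sphere (\cite{Why}).

Since $K_t$ is relatively closed, it contains $\gamma^\phi([0,t])\cap\H$, and so it contains $K^\phi_t$. The capacities are equal, hence $K_t=K_t^\phi$. This completes the proof of Theorem \ref{Tuniq}.\qed

\section{Anticipating solutions}

We now show that membership in $\Omega$ cannot be replaced by the boundary condition. In this section a simple curve starts from $0$, then stays in $\H$, and is parameterized by capacity.

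\begin{Thm}\label{Tdense}
Let $\kappa>0$. The following holds for $\mu$-a.e.\ $\phi$. For every simple curve $\gamma$ and all $T,\eps>0$, there is a simple curve within $\eps$ of $\gamma$ on $[0,T]$ whose chain satisfies \eqref{eq} at every time $t\geq0$.
\end{Thm}

The idea is to attach thin spikes to a curve at places where the field is locally high, or locally low. This moves the boundary values on one side of the curve and does not affect the other side.

\subsection{Harmonic extensions}

Let $\Lambda$ be the set of $p=(t,y,v,w)$ with $t\geq0$, $v,w\in\H$ and $0\leq y\leq\frac12\min(1,G_\H(v,w))$. Let $\Lambda_N$ be the compact subset where $t\leq N$ and $v,w$ are within hyperbolic distance $N$ of $i$. Write $|\cdot|_N$ for the supremum norm on $\Lambda_N$. Given a chain, set
$$U_p=g_t^{-1}(\{G_\H(v,\cdot)>y\}),\qquad z_p=g_t^{-1}(w),\qquad\omega_p=\omega_{U_p}(z_p).$$
Measures are restricted to $\H$, and $\|\omega\|^2=\iint G_\H\,d\omega\,d\omega$ is the variance of $\langle\phi^0,\omega\rangle$.

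\begin{Lem}\label{Lenergy}
\begin{enumerate}
\item On $\Lambda_N$, $\|\omega_p\|\leq C_N$ and $\|\omega_p-\omega_{p'}\|^2\leq C_N|p-p'|$, where $C_N$ does not depend on the chain.
\item If driving functions $W^n$ converge to $W$ locally uniformly, then $\|\omega^n_p-\omega_p\|\to0$.
\end{enumerate}
\end{Lem}
\begin{proof}
The Green potential of $\omega_U(z)$ is $(G_\H-G_U)(z,\cdot)$. So if $U\subset U'$ and $z,z'\in U$, the mutual energy of $\omega_U(z)$ and $\omega_{U'}(z')$ is $(G_\H-G_{U'})(z,z')$. In terms of conformal radii,
\begin{equation}\label{cr}
\|\omega_U(z)-\omega_{U'}(z)\|^2=\log\frac{{\rm CR}(z,U')}{{\rm CR}(z,U)}.
\end{equation}

1. By the Loewner equation, $g_t^{-1}(w)$ and $\log(g_t^{-1})'(w)$ are bounded and Lipschitz in $(t,w)$ on compact sets, with constants independent of $W$. The first bound follows from \eqref{cr} with $U'=\H$.

For the second, we may assume that $t\leq t'$ and that $d=|p-p'|$ is small. Let
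$$U=g_{t'}^{-1}(\{G_\H(v',\cdot)>y'+Cd\})\subset U_{p'}.$$
The map $g_t\circ g_{t'}^{-1}:\H\to\H$ increases $G_\H$ and sends $v'$ within $O(d)$ of $v$. By Harnack's inequality, $U\subset U_p$ if $C$ is large enough. The conformal radii of $U$, $U_p$, $U_{p'}$ at $z_p$ agree up to factors $1+O(d)$. So \eqref{cr} gives $\|\omega_{U_p}(z_p)-\omega_{U_{p'}}(z_p)\|^2=O(d)$. Finally, $G_\H-G_{U_{p'}}$ is bounded and harmonic in each variable on a disk of fixed radius around $z_p$. Hence $\|\omega_{U_{p'}}(z_p)-\omega_{p'}\|^2=O(d^2)$.

2. For $y>0$, $\omega_p^n\to\omega_p$ weakly, the potential of $\omega_p$ is continuous, and $\|\omega^n_p\|\to\|\omega_p\|$ by \eqref{cr}. This gives convergence in norm. The case $y=0$ then follows from 1.
\end{proof}

Suppose that a random linear functional $Z$ satisfies
\begin{equation}\label{mom}
\E|Z(\omega)|^k\leq C_k\|\omega\|^k\qquad\textrm{for all }k.
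\end{equation}
By Lemma \ref{Lenergy} and Kolmogorov's criterion, $p\mapsto Z(\omega_p)$ has a continuous version. For given constants $C_k$, the laws of these processes are tight, uniformly in $Z$ and in the chain. So for such processes and their differences, pointwise convergence to $0$ in probability implies locally uniform convergence in probability.

For a deterministic simple curve $\gamma$, let $Q^\gamma$ be the continuous version of
$$Q^\gamma(p)=\langle\phi^0,\omega_p\rangle+h_0(z_p)-h_t(z_p).$$
Let $E^\gamma(t,w)$ be its value at $y=0$, which does not depend on $v$. This is the error in the boundary condition. Almost surely, for all $t,v,w$ and all test functions $\rho$ supported in the interior of the range of $y$,
\begin{equation}\label{link}
\int\rho(y)Q^\gamma(p)dy=\Big\langle\phi-h_t,\int\rho(y)\omega_pdy\Big\rangle,
\end{equation}
since this holds for a countable dense family of parameters and both sides are continuous.

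\subsection{Polygons and spikes}

A {\em polygon} is a simple curve made of finitely many segments and a vertical ray. Let $\mc P$ be a countable set of polygons that contains those with rational vertices and is stable under the countably many spike operations described in the proof of Lemma \ref{Lspike}.

A {\em side function} $q=(q^-,q^+)$ is a pair of bounded measurable functions of time, viewed as data on the left and right sides of a curve. Let $P^\gamma q(t,w)$ be the harmonic extension of these data to $D_t$, with value $0$ on $\R$, evaluated at $g_t^{-1}(w)$. Step functions have finitely many jumps, at rational times. For polygons, $\gamma_n\to\gamma$ means uniform convergence up to reparameterization. We use two standard continuity properties of harmonic measure, both consequences of Beurling's estimate.
\begin{itemize}
\item[(a)] The exit distribution on the two sides of $\gamma$ is continuous in $(t,w)$ for the total variation norm. So if $q_n\to q$ boundedly and a.e.\ for arc length, then $P^\gamma q_n\to P^\gamma q$ locally uniformly.
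\item[(b)] If $\gamma_n\to\gamma$, the capacity parameterizations and the driving functions converge locally uniformly, and $P^{\gamma_n}q\to P^\gamma q$ locally uniformly for every step function $q$.
\end{itemize}

\begin{Lem}\label{Lapprox}
Almost surely, for all $\gamma\in\mc P$, $N$ and $\eps>0$, there is a step function $q$ supported in $[0,N]$ with $|E^\gamma-P^\gamma q|_N<\eps$.
\end{Lem}
\begin{proof}
For a polygon, $h_0-h_t$ is a bounded harmonic function in $D_t$ that vanishes on $\R$. On each side of each edge, $h_t$ is a constant determined by the winding, independent of $t$. So this term of $E^\gamma$ has the form $P^\gamma q$.

Expand $\phi^0$ in a Dirichlet-orthonormal basis of test functions. Each partial sum also contributes a term of the form $P^\gamma q$. The remainders satisfy \eqref{mom}, so their contribution tends to $0$ locally uniformly, a.s.\ along a subsequence. We conclude by (a).
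\end{proof}

\begin{Lem}\label{Lspike}
There are rational constants $a_0,c_0\in(0,1)$ such that a.s.\ the following holds. Take $\gamma\in\mc P$, one of its sides, an integer $N$, a rational $a\in(0,a_0]$ and a step function $S:[0,N]\to\{\pm1\}$. Then there are polygons $\gamma_n\to\gamma$ in $\mc P$, and a side function $u$ carried by the chosen side of $\gamma([0,N])$ with $c_0a\leq Su\leq a$ there, such that:
\begin{enumerate}
\item $\limsup_n|Q^{\gamma_n}-Q^\gamma|_k\leq2a$ for every $k$;
\item $Q^{\gamma_n}\to Q^\gamma$ locally uniformly on $\{y>0\}$;
\item $E^{\gamma_n}\to E^\gamma+P^\gamma u$ locally uniformly.
\end{enumerate}
\end{Lem}
\begin{proof}
There are countably many choices of data, so we fix one. We may use auxiliary randomness, by Fubini's theorem.

{\em Construction.} Let $\delta=1/n$ be small. Place sites $x_j$ at spacing $2\delta$ along the edges of $\gamma([0,N])$. Omit those within $\sqrt\delta$ of the {\em exceptional points}, namely $0$, $\gamma(N)$, the vertices and the jumps of $S$. Let ${\bf n}(x)$ be the unit normal at $x$ pointing to the chosen side.

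Fix a smooth radial function $e\geq0$ of unit Dirichlet norm, supported in $\frac12\D$ and maximal at $0$. Put
$$e_j(z)=e\big((z-x_j)/\delta-{\bf n}(x_j)\big).$$
The supports of the $e_j$ are disjoint from each other and from $\gamma\cup\R$. So the coordinates $\xi_j$ of $\phi^0$ along the $e_j$ are independent standard Gaussians.

Let $\sigma_j=\sign(\xi_j+\zeta_j)$, where the $\zeta_j$ are auxiliary independent centered Gaussians. Choose their variance so that $\E(\xi_j|\sigma_j)=a\sigma_j/e(0)$. This is possible if $a_0<e(0)\sqrt{2/\pi}$. Then
$$m_\delta=\E(\phi^0|\sigma)=\frac a{e(0)}\sum_j\sigma_je_j\qquad\textrm{satisfies}\qquad|m_\delta|\leq a.$$

Call a site {\em selected} if $\sigma_j=S(x_j)$. At each selected site, replace the segment of $\gamma$ of length $\delta^2$ centered at $x_j$ by the other two sides of the triangle with that base and apex $x_j+2\delta{\bf n}(x_j)$. This gives a polygon $\gamma_\delta$, with measures $\omega_p^\delta$. Whatever the signs, $\gamma_\delta\to\gamma$.

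{\em Removing the fluctuations.} Given $\sigma$, the polygon $\gamma_\delta$ is fixed, and $\phi^0-m_\delta$ satisfies \eqref{mom} with constants independent of $\delta$. Indeed, its pairing with $\omega$ is the sum of a centered Gaussian of variance at most $\|\omega\|^2$ and of the independent centered terms $(\xi_j-\E(\xi_j|\sigma_j))\langle e_j,\omega\rangle$, where $\sum\langle e_j,\omega\rangle^2\leq\|\omega\|^2$. By (b) and Lemma \ref{Lenergy},
\begin{equation}\label{gain}
Q^{\gamma_\delta}(p)-Q^\gamma(p)=\langle m_\delta,\omega_p^\delta\rangle-\langle m_\delta,\omega_p\rangle+o(1),
\end{equation}
locally uniformly in probability.

Call {\em cell} of a site the segment of length $2\delta$ centered at it. By the law of large numbers, the indicator of the selected cells converges weakly to $\frac12$ on $\gamma([0,N])$, in probability. We pass to a subsequence along which this convergence and \eqref{gain} hold a.s.

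Now 1 follows from $|m_\delta|\leq a$. For 2, let $p_\delta\to p$ with $y>0$. Both $\omega^\delta_{p_\delta}$ and $\omega_{p_\delta}$ converge weakly to $\omega_p$. This measure does not charge $\gamma$, because a closed analytic curve meets a polygon in a finite set. Since $m_\delta$ is supported within $2\delta$ of $\gamma$, both pairings in \eqref{gain} tend to $0$.

{\em The gain on the boundary.} For $y=0$ we have $\langle m_\delta,\omega_p\rangle=0$, and it remains to study $\langle m_\delta,\omega^\delta_p\rangle$. Extend the boundary values of $m_\delta$ harmonically to the component of $\H\setminus\gamma_\delta$ on the chosen side. For $x\in\gamma$, let $u_\delta(x)$ be the value of this extension at $x+3\delta{\bf n}(x)$, or $0$ if that point is not in the component. Then $|u_\delta|\leq a$. Along a further, random, subsequence, $u_\delta$ has a weak$^*$ limit $u$ in $L^\infty$ of arc length.

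Let $x$ be at a fixed positive distance from the exceptional points. Brownian motion from $x+3\delta{\bf n}(x)$ hits $\gamma_\delta$ before moving a distance $\sqrt\delta$, with probability $1-o(1)$. Hence $u=0$ outside $\gamma([0,N])$. For $x\in\gamma([0,N])$, we have $S(x)m_\delta\geq0$ on $\gamma_\delta$ near $x$. If $x$ is in the cell of a selected site $x_j$, then by scaling the motion first hits $\gamma_\delta$ at a point where $e_j\geq e(0)/2$ with probability at least a universal $c_1>0$. Therefore $c_1a/4\leq Su\leq a$, and we take $c_0\leq c_1/4$.

Finally let $p_\delta\to p$, all with $y=0$. The pairing $\langle m_\delta,\omega^\delta_{p_\delta}\rangle$ is the expectation of $m_\delta$ at the exit point of a Brownian motion. Stop this motion when it is at distance $3\delta$ from $\R\cup\gamma([0,t])$. Small neighbourhoods of $\gamma(t)$ and of the exceptional points are visited with uniformly small probability, and can be discarded. The law of the stopping position, projected on $\R$ and on the two sides of the edges, converges in total variation to the exit law of $D_t$. Indeed, the densities converge locally uniformly on open edges, by Schwarz reflection of the Green functions.

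If the motion is stopped at $x+3\delta{\bf n}(x)$, the conditional expectation is $u_\delta(x)+o(1)$. If it is stopped near $\R$ or on the other side of $\gamma$, the conditional expectation is $o(1)$. For in those cases, to reach the support of $m_\delta$ it must either move a distance $\sqrt\delta$ or enter the base of a spike, and the bases cover a fraction $O(\delta)$ of the edge. It follows that $\langle m_\delta,\omega^\delta_{p_\delta}\rangle\to P^\gamma u(t,w)$, which proves 3.
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Theorem \ref{Tdense}]
Fix $\phi$ such that the last two lemmas hold, and \eqref{link} holds for all polygons in $\mc P$. Start from $\gamma_0\in\mc P$ within $\eps/2$ of the given curve on $[0,T]$. We build a sequence $(\gamma_k)$ in $\mc P$ by {\em moves}: $\gamma_{k+1}$ is a sufficiently late term of a sequence given by Lemma \ref{Lspike} for $\gamma_k$, with amplitude $a^{(k)}$. The moves are grouped in finite stages $N=1,2,\dots$, and in stage $N$ the amplitude is $a=a_0/N$.

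{\em Reducing the error.} In stage $N$, write $\gamma$ for the current polygon, and $E$ for the value of $E^\gamma$ at the start of the stage. At the start, choose $q$ by Lemma \ref{Lapprox} with $|E-P^\gamma q|_N<a$, and a positive integer $n\geq\|q\|_\infty/(c_0a)$. We maintain a step function $\tilde q$, initially equal to $q$, such that
\begin{equation}\label{inv}
|E^\gamma-P^\gamma\tilde q|_N<a,\qquad|E-P^\gamma q|_N<a.
\end{equation}
A move with sign $S$ replaces $\tilde q$ by $\tilde q+\tilde u$, where $\tilde u$ is a step function on the chosen side with $c_0a\leq S\tilde u\leq a$. To preserve the strict inequalities \eqref{inv}, first take $\tilde u$ close to $u$ and use (a), then go far enough along the sequence and use (b).

For $i=1,\dots,n$, make one move on each side, with
$$S=-\sign\big(\tilde q-(1-i/n)q\big),\qquad\sign0=1.$$
By induction, $|\tilde q-(1-i/n)q|$ is at most $(1+c_0)a$ before these two moves and at most $a$ after them. With \eqref{inv}, this gives $|E^\gamma-(1-i/n)E|_N\leq4a$ throughout the $i$-th pair of moves.

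So stage $N$ ends with $|E^\gamma|_N\leq4a_0/N$, and all polygons of stage $N+1$ satisfy $|E^\gamma|_N\leq8a_0/N$. Hence $E^{\gamma_k}\to0$ locally uniformly.

{\em Passing to the limit.} At each move we are free to go further along the sequence. Given $\gamma_k$, choose $y_k>0$, with $y_k<y_{k-1}/2$, such that $|Q^{\gamma_k}-E^{\gamma_k}|\leq2^{-k}$ on $\Lambda_k\cap\{y\leq y_k\}$. By Lemma \ref{Lspike} we can require
$$|Q^{\gamma_{k+1}}-Q^{\gamma_k}|\leq3a^{(k)}\ \textrm{ on }\Lambda_k,\qquad|Q^{\gamma_{k+1}}-Q^{\gamma_k}|\leq2^{-k}\ \textrm{ on }\Lambda_k\cap\{y\geq y_k\}.$$

By (b), we can also make the curves and their driving functions converge locally uniformly, as fast as we wish. We keep the total displacement on $[0,T]$ below $\eps/2$. We keep the displacement on $[0,k]$ after step $k$ below a third of
$$\min\{|\gamma_k(s)-\gamma_k(s')|:s,s'\leq k,\ |s-s'|\geq1/k\}\quad\textrm{and of}\quad\min_{[1/k,k]}\Im\gamma_k.$$
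Then the limit $\gamma_\infty$ is a simple curve with a continuous driving function, within $\eps$ of the given curve on $[0,T]$.

The functions $Q^{\gamma_k}$ converge locally uniformly on $\{y>0\}$ to a continuous function $Q$. If $k\geq N$, $p\in\Lambda_N$ and $y_{k+1}\leq y\leq y_k$, then
$$|Q(p)|\leq|Q-Q^{\gamma_{k+1}}|(p)+|Q^{\gamma_{k+1}}-Q^{\gamma_k}|(p)+|Q^{\gamma_k}(p)|\leq2^{-k}+3a^{(k)}+2^{-k}+|E^{\gamma_k}|_N.$$
So $Q\to0$ as $y\searrow0$, uniformly on $\Lambda_N$.

The test functions in \eqref{link} for $\gamma_k$ converge in $C_0^\infty(\H)$ to those for $\gamma_\infty$. Hence \eqref{link} holds for $\gamma_\infty$, with $Q$ on the left-hand side. By Definition \ref{Dbv}, $\phi$ has boundary values $h_t$ in $\H\setminus\gamma_\infty([0,t])$ for every $t$.
\end{proof}

\section{Some consequences}

Theorem \ref{Tuniq} characterizes $\SLE$ as the only Loewner evolution that preserves the null sets of the free field.

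\begin{Cor}\label{Ccoupl}
Let $\kappa>0$, and let a field $\phi$ and a chain $K$ be defined on a common probability space. Assume that the laws of $\phi$ and of $\theta_t^K\phi$, for $t$ in a dense set of times, are absolutely continuous w.r.t.\ $\mu$. Then $K=K^\phi$ a.s. In particular, if $\phi$ has law $\mu$, then $K$ is adapted and is a chordal $\SLE_\kappa$.
\end{Cor}
\begin{proof}
Almost surely $\phi\in\Omega$ and $\theta^K_t\phi\in\Omega$ for all $t$ in a countable dense set.
\end{proof}

For a solution in the sense of \cite{Dub}, $\theta^K_t\phi$ has law $\mu$ and is independent of $(K_s)_{s\leq t}$. The corollary drops the independence and weakens the identity in law to absolute continuity.

The solution also has the flow property at every time at which the field is in $\Omega$, whether or not it is a stopping time.

\begin{Cor}
Let $\phi\in\Omega$, and let $s$ be any time such that $\tilde\phi=\theta^{K^\phi}_s\phi\in\Omega$. Then $K^{\tilde\phi}_t=f_s(K^\phi_{s+t}\setminus K^\phi_s)$ for all $t\geq0$.
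\end{Cor}
\begin{proof}
The chain on the right-hand side maps $\tilde\phi$ to $\theta_{s+t}^{K^\phi}\phi$, which is in $\Omega$ for a.e.\ $t$. Apply Theorem \ref{Tuniq} to $\tilde\phi$.
\end{proof}

The continuity of $Q^\gamma$ at $t=0$ shows that $\mu$-a.e.\ field has boundary values $h_0$. We may include this in the definition of $\Omega_0$, and then $\theta^K_t\phi\in\Omega$ implies \eqref{eq} at time $t$. Thus for almost every field, equation \eqref{eq} has a dense family of solutions, and each of them other than the $\SLE$ maps the field outside $\Omega$ during a whole interval of time.

The proof of Theorem \ref{Tdense} uses no relation between $\lambda$ and $\chi$. Taking $\lambda=\chi=0$, for instance, we see that the Dirichlet free field a.s.\ vanishes on both sides of a dense family of simple curves. Theorem \ref{Tuniq}, on the other hand, is proved here only for the chordal boundary conditions; we have not treated the $\SLE_\kappa(\underline\rho)$ processes of \cite{IG1}.

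\end{document}
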